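# Ferromagnetic order in an impurity band model for III-V diluted magnetic semiconductors: a proof at high density

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the impurity band model of (III,Mn)V semiconductors, with randomly placed Mn and an easy-axis anisotropy of any strength, is ferromagnetic at positive temperature when there are many Mn ions per Bohr volume. The thermodynamic limit is taken first, and the hopping need not be small. As the density grows, the spontaneous magnetization is determined by a one-variable problem containing the exact density of states of the random hopping matrix. For a narrow band we obtain the Curie temperature in closed form when the number of carriers per Mn exceeds $1-\sqrt{11/21}\approx0.276$. Below this value the limiting transition is first order. Without anisotropy we obtain the limiting free energy and an upper bound on the magnetization, but not long-range order.

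## I. INTRODUCTION

Ferromagnetism in (Ga,Mn)As is mediated by carriers moving among randomly placed Mn spins [1]. Berciu and Bhatt described these carriers by an impurity band of hydrogenic orbitals [2]. Kennett, Berciu and Bhatt then simulated the model with classical spins [3]. From samples of about 40 to 110 spins they inferred a ferromagnetic transition, and fitted its temperature by $T_c\sim x^{4/3}p^{5/6}$. Here $x$ is the Mn concentration and $p$ the number of carriers per Mn. They also observed that mean field theory improves as the density increases.

Analytic work has treated the two extremes. Polaron percolation describes strongly localized carriers [4], and Weiss theory describes overlapping ones [5,6]. Carrier phase separation has been found in mean field treatments of related models [7]. None of these arguments controls the fluctuations of an infinite disordered sample.

Rigorous results cover different systems. Lebowitz and Penrose derived mean field free energies for interactions of diverging range [8]. Order at a large but finite range was proved for Ising pair interactions in Refs. [9,10]. For interactions generated by fermions there are results on the Falicov-Kimball model [11], on ground states with Hund coupling [12], and recently on Néel order in the Hubbard model with nearly uniform hopping [13]. We know of no proof that the impurity band model orders.

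In this paper we give such a proof at high density, with an added easy-axis term, and determine the limiting magnetization. The spins interact only through the fermion determinant, which we do not expand. We use the coarse graining and contours of Refs. [8-10], together with two further steps. The first shows that cutting the hopping along a surface is nearly a low-rank change, even when the hopping greatly exceeds the temperature. The second removes a contour by aligning and lengthening the local magnetization. This works throughout the ordered region, even where the mean field solution is degenerate or not unique.

Section II defines the model, and Sec. III gives the local form of its free energy. Section IV contains the results for the magnetization and the critical temperature. Section V proves local alignment, which completes the main theorem. Section VI discusses what remains open.

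## II. MODEL

### A. Hamiltonian

Each site of an fcc lattice of cubic constant $a$ holds a Mn ion independently with probability $x\in(0,1]$. The sample is a periodic cube $\mathbb T$ of side $L$, and kernels are summed over periodic images. The ion at $\mathbf R_i$ has spin $S\mathbf u_i$, with $|\mathbf u_i|=1$, and one carrier orbital with spin operator $\mathbf s_i$. The Hamiltonian is

$$
\mathcal H=\sum_{i\ne j,\sigma}t(r_{ij})c^\dagger_{i\sigma}c_{j\sigma}+S\sum_{i,j}J(r_{ij})\,\mathbf u_i\cdot\mathbf s_j-D\sum_i(u_i^z)^2, \tag{1}
$$

where $t(r)=2\,\mathrm{Ry}\,(1+r/a_B)e^{-r/a_B}$ and $J(r)=J_0e^{-2r/a_B}$. For $D=0$ this is the model of Ref. [3]. We take $D\ge0$ and write $\mathbf e$ for the unit vector along $z$.

### B. The dense limit

We set $a_B=1$, so that $n=4x/a^3$ is the number of Mn per $a_B^3$. Define

$$
E_0=\frac{\pi}{2}nSJ_0,\qquad \lambda=\frac{2\,\mathrm{Ry}}{nE_0},\qquad b=\frac{E_0}{k_BT},\qquad d=\frac{D}{k_BT}.
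$$

One-particle energies, including the chemical potential $\mu$, are measured from $-2\,\mathrm{Ry}$ in units of $E_0$. The carrier Hamiltonian is then

$$
\hat h(\mathbf u)=A\otimes 1+\bigoplus_j\mathbf y_j\cdot\boldsymbol\sigma,
$$

$$
A_{ij}=\lambda n(1+r_{ij})e^{-r_{ij}},\qquad
\mathbf y_j=\frac1n\sum_iK(\mathbf R_j-\mathbf R_i)\mathbf u_i ,
$$

where $K(\mathbf r)=e^{-2|\mathbf r|}/\pi$ has unit integral. The matrix $A$ is nonnegative, because $(1+r)e^{-r}$ has a positive Fourier transform. There are $n/x$ lattice sites per unit volume, so $|\mathbf y_j|\le2/x$ for large $n$.

The *dense limit* is $n\to\infty$ at fixed $x$, with $\lambda$ bounded and with $b,\mu,d$ converging to finite limits, $b>0$. The limit $L\to\infty$ is always taken first. The hopping between neighbors may therefore exceed $k_BT$ by a factor of order $n$.

Let $\rho_n$ be the disorder-averaged density of states of $A$ per Mn in the infinite sample. Appendix A shows that these probability measures are tight. We pass to a subsequence along which they converge, and call the limit $\rho$. If $\lambda\to0$, as happens when $\mathrm{Ry}/J_0$ is fixed, then $\rho=\delta_0$.

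### C. Magnetic and thermodynamic quantities

Summing over the carriers gives the weight

$$
W(\mathbf u)=\exp\operatorname{Tr}f(\hat h(\mathbf u)),\qquad f(E)=\ln\big(1+e^{-b(E-\mu)}\big).
$$

Let $\nu$ be the probability measure on the sphere with density proportional to $e^{d(u^z)^2}$. With an overbar for the disorder average, put

$$
Z(h)=\int W(\mathbf u)\,e^{h\sum_iu_i^z}\prod_i\nu(d\mathbf u_i),\qquad
P(h)=\lim_{L\to\infty}\frac{\overline{\ln Z(h)}}{nL^3}.
$$

The limit exists by the usual subadditivity argument: at fixed $n$, decoupling two regions changes $\ln W$ by a surface term. The spontaneous magnetization per Mn is $M=P'(0^+)$. The carrier fraction $p$ is a subgradient of $P(0)/b$ with respect to $\mu$.

We compare these quantities with the following functions:

$$
g(q)=\int[f(E+q)+f(E-q)]\,\rho(dE),
$$

$$
\psi(\mathbf k)=\ln\!\int e^{\mathbf k\cdot\mathbf u}\nu(d\mathbf u),\qquad I(\mathbf m)=\sup_{\mathbf k}[\mathbf k\cdot\mathbf m-\psi(\mathbf k)],
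$$

$$
\Phi(q)=g(q)-I(q\mathbf e),\qquad 0\le q<1 . \tag{2}
$$

The function $g$ is even and strictly convex, and $\Phi(q)\to-\infty$ as $q\to1$. We denote the smallest and largest maximizers of $\Phi$ by $m_-$ and $m_+$. For $d=0$ we write $I_0(q)=I(q\mathbf e)$.

## III. CUTTING THE IMPURITY BAND

Divide the sample into *cells* of side $\delta$, and group these into unit cubes. We round $\delta$ to a multiple of $a$, which changes all side lengths by a harmless factor $1+o(1)$. Constants $C$ depend only on the limiting model parameters, unless another dependence is indicated.

### A. The cost of a cut

For a Hermitian matrix $X$, put
$$\|X\|_*=\inf_Y\{\operatorname{rank}Y+\|X-Y\|_1\},$$
where $Y$ is Hermitian and $\|\cdot\|_1$ is the trace norm. This quantity is subadditive and does not increase under compression to a subspace.

The function $f(\max(E,-2/x))$ is bounded, monotone and Lipschitz. Eigenvalue interlacing controls a change of finite rank, and Lidskii's inequality controls a change in trace norm. Hence, for $X,X'\ge-2/x$,

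$$
|\operatorname{Tr}f(X)-\operatorname{Tr}f(X')|\le C\|X-X'\|_* . \tag{3}
$$

**Lemma 1.** Let $U$ be a union of cells, of which $N_\partial$ touch its complement. Let $A^U$ be the part of $A$ joining $U$ to its complement. For fixed $\delta$,
$$\|A^U\|_*\le o(n)N_\partial,$$
uniformly in $U$, $L$ and the Mn positions.

*Proof.* We use the idea behind multipole methods [14]. Constants here may depend on $\delta$. Fix $0<\ell<\delta$, and sort the rows $i\in U$ of the off-diagonal block by their distance from $U^c$.

At most $C\ell nN_\partial$ rows have distance below $\ell$. Their rank is bounded by their number.

Cover the rows with distance between $\ell$ and $(\ln n)^2$ by $Cn^{1/2}(\ln n)^6N_\partial$ cubes of side $n^{-1/6}$. In each cube, replace $A_{ij}$ by its Taylor polynomial of degree 18 in $\mathbf R_i$. This gives bounded rank per cube, and total rank $o(n)N_\partial$. The error in an entry is at most $C_\ell\,n^{1-19/6}e^{-r_{ij}/2}$. These errors sum to at most $C_\ell\,n^{-1/6}(\ln n)^6N_\partial$.

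The entries in the remaining rows sum to at most $Cn^3e^{-(\ln n)^2/4}N_\partial$.

The trace norm is bounded by the sum of absolute entries. Letting $n\to\infty$ and then $\ell\to0$ proves the lemma. ∎

### B. Local form of the carrier free energy

Let $N_Q$ be the number of Mn in a cell $Q$, and let $A_Q$ be the corresponding block of $A$. Put
$$G_Q(q)=\operatorname{Tr}[f(A_Q+q)+f(A_Q-q)].$$
Given $\eta>0$, call $Q$ *typical* if

$$
|N_Q-n\delta^3|\le\eta n\delta^3,\qquad \sup_{0\le q\le1}|G_Q(q)-n\delta^3g(q)|\le\eta n\delta^3 .
$$

These events are independent for different cells.

The *profile* $\mathbf m(\mathbf r)$ is the mean $\mathbf m_Q$ of the spins $\mathbf u_i$ in the cell containing $\mathbf r$, and is zero in an empty cell. For a union $U$ of unit cubes, of volume $|U|$, define

$$
\mathcal E(U)=(\delta+\eta)|U|+\delta^3\sum_{Q\ \mathrm{atypical}}e^{-\operatorname{dist}(Q,U)} .
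$$

**Lemma 2.** For fixed $\delta$ and $\eta$, the probability that a cell is atypical tends to zero. For large $n$ the following hold.

(a) $\ln W(\mathbf u)=n\int g(|K*\mathbf m|)+O(n\mathcal E(\mathbb T))$.

(b) Suppose $U^c=O_+\cup O_-$, where $O_\pm$ are unions of unit cubes that do not touch each other. Let $\mathcal T(\mathbf r)$ be the identity on $O_+$ and the rotation by $\pi$ about the $x$ axis on $O_-$. If $\mathbf u'=\mathcal T\mathbf u$ outside $U$, then

$$
\ln W(\mathbf u')-\ln W(\mathbf u)\ge nF(\mathbf m',\mathbf m)-Cn\mathcal E(U), \tag{4}
$$

where, for a fixed constant $C_1$,

$$
\begin{aligned}
F(\mathbf m',\mathbf m)={}&\int_U\big[g(|K*\mathbf m'|)-g(|K*\mathbf m|)\big]\\
&-C_1\int_{U^c}d\mathbf r\int d\mathbf r'\,K(\mathbf r-\mathbf r')\,|\mathbf m'(\mathbf r')-\mathcal T(\mathbf r)\mathbf m(\mathbf r')| .
\end{aligned}
$$

*Proof.* Cut the whole sample into cells. Lemma 1 and Eq. (3) give $\overline{G_Q(q)}=n\delta^3g(q)+o(n)$. Adding or removing one Mn changes $G_Q$ by at most $C$, by interlacing. The Efron-Stein inequality therefore bounds its variance by $Cn$. Since $G_Q/n$ is uniformly Lipschitz in $q$, the convergence is uniform on $[0,1]$. The law of large numbers handles $N_Q$.

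For (b), separate each cell of $U$ from everything else, and separate $O_-$ from $O_+$. Every boundary cell of $O_-$ touches $U$, so the total cost is $o(n)|U|$.

The kernel $K$ varies by a factor $1+O(\delta)$ across a cell. For $\mathbf R_j,\mathbf r\in Q$, it follows that

$$
|\mathbf y_j-K*\mathbf m(\mathbf r)|\le C(\delta+\eta)+C\delta^3\sum_{Q'\ \mathrm{atypical}}e^{-2\operatorname{dist}(Q,Q')} .
$$

By Eq. (3), the cells of $U$ thus contribute $n\int_Ug(|K*\mathbf m|)+O(n\mathcal E(U))$ to $\ln W$. Taking $U=\mathbb T$ gives (a).

A common rotation of the fields in $O_\pm$ is a unitary transformation. The contributions of these two regions therefore change by at most
$$C\sum_{j\notin U}|\mathbf y'_j-\mathcal T(\mathbf R_j)\mathbf y_j|.$$
Spins in the same region as $j$ cancel in this difference. Summing the other spins cell by cell gives the second term of $F$, with an error $Cn\delta|U|$. For this error bound, note that a segment leaving $O_+$ or $O_-$ must meet $U$. ∎

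### C. Spin entropy

For $\Lambda\ge1$, let $I_\Lambda$ be defined like $I$, with the supremum restricted to $|\mathbf k|\le\Lambda$. Then $I_\Lambda(q\mathbf e)$ is nondecreasing for $q\ge0$. It equals $I(q\mathbf e)$ for $q\le m_\Lambda=|\nabla\psi(\Lambda\mathbf e)|$, and $m_\Lambda\to1$ as $\Lambda\to\infty$.

Consider a typical cell, and a set $\mathcal C$ of diameter at most $\eta$ containing $\mathbf m$. For large $n$, Cramér's bounds for independent spins with law $\nu$ give

$$
\begin{aligned}
\nu(\mathbf m_Q\in\mathcal C)&\le e^{-n\delta^3[I_\Lambda(\mathbf m)-C_\Lambda\eta]},\\
\nu(|\mathbf m_Q-q\mathbf e|\le\eta)&\ge e^{-n\delta^3[I(q\mathbf e)+C_\Lambda\eta]}\qquad(0\le q\le m_\Lambda).
\end{aligned} \tag{5}
$$

We fix a finite partition of the unit ball into sets of diameter at most $\eta$, called *classes*.

**Lemma 3.** Let $q=|\mathbf m|$. Then $I_\Lambda(\mathbf m)\ge I_\Lambda(q\mathbf e)$. If $d>0$ and $q\ge q_0>0$, the difference is at least $c_0|\mathbf m^\perp|^2$, where $c_0>0$ is independent of $\Lambda$.

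*Proof.* For a unit vector $\mathbf v$, expansion in Legendre polynomials gives

$$
e^{\psi(k\mathbf v)}=\sum_{l\ \mathrm{even}}(2l+1)\,a_l\,i_l(k)\,P_l(v^z),\qquad a_l=\int P_l(u^z)\,d\nu . \tag{6}
$$

Here $i_l>0$ are the modified spherical Bessel functions. Even powers have nonnegative Legendre coefficients, so $a_l\ge0$, and $a_2>0$ when $d>0$.

Now $P_l\le1$, $1-P_2(v^z)=\frac32|\mathbf v^\perp|^2$, and $e^{\psi(k\mathbf e)}\le e^di_0(k)$. Therefore

$$
\psi(k\mathbf e)-\psi(k\mathbf v)\ge\frac{15}{2}a_2e^{-d}\,\frac{i_2(k)}{i_0(k)}\,|\mathbf v^\perp|^2 .
$$

Take $k\mathbf e$ optimal for $I_\Lambda(q\mathbf e)$, and use $k\mathbf m/q$ as a trial vector for $I_\Lambda(\mathbf m)$. If $q\ge q_0$, then $k$ is bounded away from zero, and so is $i_2(k)/i_0(k)$. ∎

## IV. RESULTS: GLOBAL QUANTITIES

### A. Magnetization

**Theorem 1.** In the dense limit:

(i) For $d\ge0$ and $h\ge0$, $P(h)\to\max_q[\Phi(q)+hq]$, and $\limsup M\le m_+$.

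(ii) For $d>0$, $\liminf M\ge m_-$.

In particular, if $d>0$ and $q=0$ does not maximize $\Phi$, the infinite disordered sample has a spontaneous magnetization for every sufficiently large finite $n$. If $d>0$ and the maximizer is unique, $M$ converges to it.

*Proof of (i).* Sum over the classes of all cells. The number of terms is $e^{C_{\delta,\eta}L^3}$, which is negligible on the scale $nL^3$. Convexity gives $\int g(|K*\mathbf m|)\le\int g(|\mathbf m|)$. Lemmas 2(a) and 3 and Eq. (5) then bound $P(h)$ above by

$$
\max_{0\le q\le1}[g(q)-I_\Lambda(q\mathbf e)+hq]+C_\Lambda(\delta+\eta)+o(1).
$$

For the lower bound, restrict every typical cell to $|\mathbf m_Q-q\mathbf e|\le\eta$. Let $n\to\infty$, then $\delta,\eta\to0$, and finally $\Lambda\to\infty$.

The right derivative of the limit at $h=0$ is $m_+$. Convexity in $h$ gives the bound on $M$. ∎

Part (ii) is proved in Sec. V.

### B. Critical temperature

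Write $n_F(E)=(1+e^{b(E-\mu)})^{-1}$.

**Corollary 1.** Let $d>0$. For any bounded $\lambda$, we have $M>0$ at large $n$ in each of the following cases.

(a) $\displaystyle 2b^2\int(u^z)^2d\nu\int n_F(1-n_F)\,d\rho>1$.

(b) $\rho((\mu-1,\mu+1))>0$, and $b$ exceeds a threshold that is independent of $d$.

*Proof.* Condition (a) says that $\Phi''(0)>0$. For (b), use

$$
g(q)-g(0)=\int\ln\left[1+\frac{\cosh bq-1}{1+\cosh b(E-\mu)}\right]\rho(dE). \tag{7}
$$

For a fixed $q$ close enough to one, this grows linearly with $b$. By Eq. (6), $I(q\mathbf e)\le I_0(q)$. Hence $\Phi(q)>\Phi(0)$ for large $b$. ∎

Thus the system orders at low temperature whenever the Fermi level lies within $E_0$ of the impurity band.

For a narrow band we can be explicit. Restoring units, define

$$
k_BT_0(p)=2\pi x\left(\frac{a_B}{a}\right)^3SJ_0\sqrt{\frac{p(2-p)}{6}},\qquad p_t=1-\sqrt{\frac{11}{21}} . \tag{8}
$$

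**Corollary 2.** Let $\lambda\to0$, and hold $T/T_0(p)$ fixed as $n\to\infty$.

(a) Let $p_t<p\le1$, with $\mu$ adjusted to give the carrier fraction $p$. For each $T>T_0$ and all sufficiently small $d\ge0$, $M\to0$. For each $T$ in an interval immediately below $T_0$, and all sufficiently small $d>0$, $\liminf M>0$.

(b) Let $0<p<p_t$, and fix the fugacity at the value that gives this fraction in the paramagnet. For small $d>0$, the limiting magnetization jumps from zero at a temperature strictly above $T_0(p)$. The limiting carrier density also jumps there.

*Proof.* Put $z=e^{b\mu}$ and $\kappa=2z/(1+z)^2$. Equation (7) becomes

$$
g(q)-g(0)=\ln[1+\kappa(\cosh bq-1)].
$$

At $q=0$ the carrier fraction is $2z/(1+z)$. If this equals $p$, then $\kappa=p(2-p)/2$. The conditions $T=T_0$ and $p=p_t$ then become $b^2\kappa=3$ and $\kappa=5/21$.

First take $d=0$. Appendix B shows that, for $\kappa\ge5/21$ and $b^2\kappa\le3$,

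$$
g(q)-g(0)<\tfrac13b^2\kappa\,I_0(q)\qquad(0<q<1). \tag{9}
$$

So $q=0$ is the unique maximizer in this range. For $b^2\kappa>3$ we have $\Phi''(0)>0$.

The limiting pressure is strictly convex in $\mu$. The adjusted chemical potentials therefore converge to a unique value $\mu_0$, which is continuous in $(b,d)$. For $T\ge T_0$, Eq. (9) identifies $\mu_0$ as the paramagnetic value and gives $m_+=0$.

For $T>T_0$ this persists at small $d$, because $I(q\mathbf e)/I_0(q)\to1$ uniformly as $d\to0$. Near $q=0$ this uniformity follows from smoothness, and elsewhere from $|I-I_0|\le d$.

For $T$ slightly below $T_0$, continuity gives $\kappa(\mu_0)>5/21$. Suppose zero were a maximizer. Then $b^2\kappa\le3$, and it would be the only one. The carrier fraction would then be $2z/(1+z)=p$, which forces $T\ge T_0$, a contradiction. Hence $m_->0$. This is an open condition, so it holds for small $d>0$ as well. Theorem 1 gives (a).

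For (b), use $I_0(q)=\frac32q^2+\frac9{20}q^4+O(q^6)$. At $b^2\kappa=3$ and $d=0$,

$$
\Phi(q)-\Phi(0)=\left(\frac{3}{8\kappa}-\frac{63}{40}\right)q^4+O(q^6).
$$

The coefficient is positive when $\kappa<5/21$. At fixed $z$, the difference $\Phi(q)-\Phi(0)$ increases with $b$. Zero therefore ceases to be the global maximizer while $\Phi''(0)$ is still strictly negative, and the new maximizers stay away from zero. These strict inequalities persist for small $d$. Finally, $\partial_\mu g(q)>\partial_\mu g(0)$ for $q>0$ and $z<1$, so the density jumps too. ∎

## V. RESULTS: LOCAL QUANTITIES

We now assume $d>0$ and $m_->0$, since otherwise Theorem 1(ii) asserts nothing. Group the unit cubes into *blocks* of side $R$. Two blocks *touch* if they share at least a vertex.

Freeze to $\mathbf e$ all spins in three orthogonal slabs, each ten blocks thick, and set $\mathbf m=\mathbf e$ there. This changes $\ln Z(h)$ by $O(L^2)$. By convexity in $h$, the zero-field state $\langle\cdot\rangle_+$ with frozen slabs satisfies

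$$
M\ge\limsup_{L\to\infty}\frac{\overline{\langle\sum_iu_i^z\rangle_+}}{nL^3}. \tag{10}
$$

Write
$$q=|\mathbf m|,\qquad \hat q=\max(q,m_-),\qquad \check q=\min(q,m_-).$$

**Theorem 2.** Take $\theta>0$ small, then $R$ large, and then $\delta$ small. For any block $B$, the inequality

$$
\int_B|\mathbf m-\hat q\,\mathbf e|\le C\theta^{3/2}R^3
$$

holds with probability tending to one as $n\to\infty$. The probability is over both the disorder and the state $\langle\cdot\rangle_+$, and the convergence is uniform in $B$ and in large $L$.

The inequality implies $R^{-3}\int_Bm^z\ge m_--C\theta^{3/2}$. Almost all cells contain $n\delta^3(1+o(1))$ ions. Equation (10) therefore gives $\liminf M\ge m_--C\theta^{3/2}$, and Theorem 1(ii) follows as $\theta\to0$.

### A. Good blocks

Define the excess free energy density

$$
w=\big[g(K*q)-g(|K*\mathbf m|)\big]+\big[\Phi(m_-)-\Phi(\check q)\big]+c_0\,\mathbf 1_{\{q\ge m_-/2\}}|\mathbf m^\perp|^2 , \tag{11}
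$$

with $c_0$ from Lemma 3. Each of the three terms is nonnegative. They measure variation of the direction, a magnetization that is too short, and tilt away from the easy axis.

Let $B^+$ be the union of $B$ and the blocks touching it. Call $B$ *good* if $\int_{B^+}w\le\theta R^2$, and *bad* otherwise.

**Lemma 4.** For small $\theta$ and $R\ge R(\theta)$, each good block has a sign $s_B=\pm1$ such that

$$
\int_{B^+}|\mathbf m-s_B\hat q\,\mathbf e|\le C\theta^{3/2}R^3 .
$$

Good blocks that touch have the same sign.

*Proof.* Let $V$ be the union of two unit cubes sharing a face, and let $k_0>0$ be the minimum of $K$ between points of $V$. On $V$,

$$
K*q-|K*\mathbf m|\ge k_0\left(\int_Vq-\Big|\int_V\mathbf m\Big|\right).
$$

Convexity gives $g(\alpha)-g(\alpha-\beta)\ge g(\beta)-g(0)$ for $0\le\beta\le\alpha$. Thus, if $\int_Vw$ is small, the first term of Eq. (11) forces $\int_Vq-|\int_V\mathbf m|$ to be small. The second forces $\int_V(\hat q-q)$ to be small, because $m_-$ is the smallest maximizer. The third then forces $\int_V|\mathbf m^\perp|$ to be small.

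Consequently, for each $\zeta>0$ there is $c(\zeta)>0$, independent of $\delta$, such that

$$
\int_Vw<c(\zeta)\quad\Longrightarrow\quad\int_V|\mathbf m-s\hat q\,\mathbf e|<\zeta\quad\text{for some }s=\pm1 .
$$

Give each unit cube of $B^+$ the sign that minimizes this last integral over that cube. Taking $\zeta=m_-/2$ shows that at most $C\theta R^2$ faces separate opposite signs. By the isoperimetric inequality in a cube, the minority sign occupies a volume at most $C\theta^{3/2}R^3$.

The errors with the locally chosen signs sum to at most $27\zeta R^3+C\theta R^2/c(\zeta)$. Taking $\zeta=\theta^{3/2}$ and $R$ large proves the bound. If two blocks touch, their sets $B^+$ overlap in a volume at least $8R^3$, on which $\hat q\ge m_-$. Their signs must therefore agree. ∎

For large $R$, frozen blocks more than two layers deep are good with sign $+$, because $K$ decays exponentially. We may thus cut the torus open along the middle of the slabs.

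A *contour* $\Gamma$ is a maximal set of bad blocks connected by touching. We use the following fact about $\mathbb Z^3$ [15]: in each face-connected component of the complement of a finite connected set $\Gamma$, the blocks touching $\Gamma$ form a connected set.

These blocks are good, so they share a sign. Extend that sign to a function $s(\mathbf r)$ that is constant on the component. Two touching blocks outside $\Gamma$ have the same $s$, since they either lie in one component or both touch $\Gamma$.

Call $\Gamma$ *positive* if $s=+$ on its exterior. A block that is not good with sign $+$ belongs to, or is enclosed by, a positive contour. Indeed, the outermost contours are joined to the slabs by good blocks.

### B. Free energy gained by removing a contour

Fix a positive contour of $N$ blocks. Let $\tau(\mathbf r)$ be the distance from $\Gamma$ in the maximum norm, and put $\Delta=|\mathbf m-s\hat q\,\mathbf e|$ outside $\Gamma$. Lemma 4 gives
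$$\int_{0<\tau<2R}\Delta\le C\theta^{3/2}R^3N.$$
Averaging over integers $t\in[4R/3,5R/3]$, we find one for which

$$
X=\int_{0<\tau<2R}e^{-|\tau-t|}\Delta\le C\theta^{3/2}R^2N . \tag{12}
$$

Set $U=\{\tau\le t\}$, and let $O_\pm$ be the parts of $U^c$ where $s=\pm$. Every frozen spin lies in $U$ or $O_+$. Define a new profile by

$$
\mathbf m^\sharp=\hat q\,\mathbf e\ \text{ in }U,\qquad \mathbf m^\sharp=\mathcal T\mathbf m\ \text{ outside }U .
$$

**Lemma 5.** For small $\theta$, large $R$ and $m_\Lambda>m_-$,

$$
\mathcal G:=F(\mathbf m^\sharp,\mathbf m)-\int_U[I_\Lambda(\mathbf m^\sharp)-I_\Lambda(\mathbf m)]\ge\frac{\theta R^2N}{30}.
$$

*Proof.* Since $\hat q-q=m_--\check q$ and $q\ge\check q$, convexity and Jensen's inequality give

$$
g(K*\hat q)-g(K*q)\ge g(m_-)-g(K*\check q)\ge K*v, \tag{13}
$$

where $v=g(m_-)-g(\check q)\ge0$. By Lemma 3, $I_\Lambda(\mathbf m^\sharp)-I_\Lambda(\mathbf m)$ is at most $I(m_-\mathbf e)-I(\check q\,\mathbf e)$ minus the last term of Eq. (11).

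If we could replace $|K*\mathbf m^\sharp|$ by $K*\hat q$, replace $\int_UK*v$ by $\int_Uv$, and drop the second term of $F$, these inequalities would give $\mathcal G\ge\int_Uw$. We now bound the three errors.

First, on $U$,
$$|K*\mathbf m^\sharp|\ge K*\hat q-K*(\mathbf 1_{U^c}\Delta).$$

Second,
$$\int_UK*v\ge\int_Uv-\int_Uv\,K*\mathbf 1_{U^c},$$
and $v\le C(\hat q-q)\le C\Delta$ outside $\Gamma$.

Third, for $\mathbf r\notin U$ and $|\mathbf r-\mathbf r'|\le R/4$, we have $s(\mathbf r)=s(\mathbf r')$. The difference in the second term of $F$ is then $\Delta(\mathbf r')$ if $\mathbf r'\in U$, and zero otherwise.

In all three errors, pairs at distance at most $R/4$ lie on opposite sides of the surface $\tau=t$. They contribute at most $CX$. Longer pairs contribute only if the segment joining them meets $U$, and their total is at most $Ce^{-R/4}N$. Thus

$$
\mathcal G\ge\int_Uw-CX-Ce^{-R/4}N .
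$$

The region $U$ contains $B^+$ for every $B\in\Gamma$, so $\int_Uw\ge\theta R^2N/27$. By Eq. (12), the errors are smaller than this by a factor $O(\theta^{1/2})$ once $R$ is large. ∎

### C. Probability of a contour

Fix $\Gamma$. Then fix $t$, the signs $s$, and the class of each cell in $U$. There are at most $\exp(C_{R,\delta,\eta}N)$ such choices, independently of $n$.

Next fix the spins outside $U$. Suppose that some configuration with these data has $\Gamma$ as a positive contour and satisfies Eq. (12), and let $\mathbf m$ be its profile. Every configuration with the same data has a profile within $\eta$ of $\mathbf m$.

Compare these configurations with those obtained as follows:

- Apply $\mathcal T$ to the spins outside $U$.
- In each typical unfrozen cell of $U$, require the mean spin to lie within $\eta$ of $\min(\hat q,m_\Lambda)\mathbf e$.
- Leave the other unfrozen spins in $U$ unconstrained.

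The functional $F$ is Lipschitz in the $L^1$ norm of the profiles on $U$. Equations (4) and (5) therefore bound the ratio of the two integrals over the spins in $U$ by

$$
\exp\{-n[\mathcal G-C(1-m_\Lambda)|U|-C_\Lambda\mathcal E(U)]\}.
$$

The rotation $\mathcal T$ preserves $\nu$ and moves no frozen spin. Integrating the comparison weights over the outside spins thus gives at most the partition function. With $U_0=\{\tau\le2R\}$, Lemma 5 yields

$$
\langle\Gamma\text{ is a positive contour}\rangle_+\le
\exp\Big\{C_{R,\delta,\eta}N-n\Big[\frac{\theta R^2N}{30}-C(1-m_\Lambda)R^3N-C_\Lambda\mathcal E(U_0)\Big]\Big\}. \tag{14}
$$

With $\theta$ and $R$ already fixed, choose $\Lambda$ so that the second term in brackets is at most $\theta R^2N/200$. Then choose $\delta$ and $\eta$ so that $C_\Lambda(\delta+\eta)|U_0|$ obeys the same bound.

What remains of $\mathcal E(U_0)$ is $\delta^3\xi$, where $\xi$ is a weighted sum of independent indicators of atypical cells. The weights are at most one, and sum to at most $C_{R,\delta}N$. If $\pi_n\to0$ is the probability that a cell is atypical, then for any $c,k>0$,

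$$
\operatorname{Prob}(\xi>cN)\le\exp\{-kcN+\pi_ne^kC_{R,\delta}N\}.
$$

Take $c$ so that $C_\Lambda\delta^3c=\theta R^2/200$, and let $k\to\infty$ slowly with $n$. The disorder average of the probability in Eq. (14) is then at most $e^{-\omega_nN}$, with $\omega_n\to\infty$.

At most $C^N$ contours of $N$ blocks contain or enclose a given block. Since $\sum_{N\ge1}C^Ne^{-\omega_nN}\to0$, that block is good with sign $+$ with probability tending to one. Lemma 4 completes the proofs of Theorems 2 and 1. ∎

## VI. DISCUSSION AND CONCLUSIONS

Reference [3] inferred ferromagnetism from finite samples and found mean field theory more accurate at higher density. We have proved both statements asymptotically, for an infinite sample with fully random Mn positions and an easy axis. Order holds at finite density, and throughout the region where Eq. (2) favors it. Positional disorder enters the limiting magnetization only through the density of states $\rho$.

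The narrow-band result differs in two ways from the usual descriptions. For $p>p_t$, the ordering temperature is linear in $x$ and proportional to $\sqrt{p(2-p)}$, so the fitted law $x^{4/3}p^{5/6}$ does not extend to high density. At small $p$, Eq. (8) has the form of the nondegenerate Weiss result [4,6], proportional to the geometric mean of the Mn and carrier densities. Corollary 2 shows that this continuous transition is preempted by a first-order one. The mechanism resembles that of the Blume-Emery-Griffiths model [16], with carriers collecting in the magnetized phase. Coulomb repulsion, which Eq. (1) omits, would oppose this.

The results have the following limits.

- The lower bound on $M$ requires $d>0$. Long-range order in the isotropic model remains open.
- Above the transition we prove that $M\to0$ as $n\to\infty$, not that it vanishes exactly at finite $n$.
- We do not prove order for a carrier fraction inside a coexistence interval.
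- We give no numerical threshold for $n$. The samples of Ref. [3] have $n\approx0.1$ to $0.3$, and the theorem makes no prediction for them.

## APPENDIX A: DENSITY OF STATES

Divide the crystal into cubes of $k^3$ cubic unit cells, with $k$ fixed. In each cube, consider vectors $\phi$ supported on its Mn sites and satisfying
$$\sum_i\phi_i=0,\qquad \sum_i\phi_i\mathbf R_i=0.$$
These four conditions remove the first two terms of $(1+r)e^{-r}=1-r^2/2+O(r^3)$ from the quadratic form. There are at most $4k^3$ sites in the cube, so

$$
\langle\phi,A\phi\rangle\le C\lambda n(ka)^3k^3\|\phi\|^2\le C\lambda k^6\|\phi\|^2 .
$$

Compress $A$ to the direct sum of these spaces. The compression is nonnegative, has trace at most $C\lambda k^6$ per Mn, and has codimension at most $1/(xk^3)$ per Mn. Markov's inequality and interlacing give

$$
\rho_n((E,\infty))\le\frac1{xk^3}+\frac{C\lambda k^6}{E}.
$$

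Since $k$ is arbitrary, the measures are tight for bounded $\lambda$, and converge to $\delta_0$ when $\lambda\to0$.

## APPENDIX B: PROOF OF EQ. (9)

We first show that

$$
I_0(q)\ge\tfrac32q^2+\tfrac9{20}q^4 . \tag{B1}
$$

Let $k=I_0'(q)$, so that $q=\coth k-1/k$. The continued fraction for this function gives $k=q(3+v)$, where

$$
v=\frac{k^2}{5+k^2/(7+\cdots)}\ge\frac{k^2}{5+k^2/7}.
$$

If $v\ge9/5$, then $v\ge9q^2/5$. Otherwise $k^2\le35v/(7-v)$ and $(7-v)(3+v)^2\ge63$, so again $q^2\le5v/9$. Hence $I_0'(q)\ge3q+9q^3/5$, and integration gives Eq. (B1).

Now put $y=q\sqrt{b^2\kappa/3}$. For $\kappa\ge5/21$,

$$
1+\kappa(\cosh bq-1)\le1+\sum_{j\ge1}\alpha_jy^{2j},\qquad \alpha_j=\frac{3^j(21/5)^{j-1}}{(2j)!}.
$$

Compare this series with that of $\exp(\frac32y^2+\frac9{20}y^4)$. The first two coefficients, $3/2$ and $63/40$, agree. The third satisfies $\alpha_3=0.6615<99/80$. For $j\ge4$ we have $\alpha_j<(3/2)^j/j!$, which follows from the case $j=4$ and

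$$
\frac{\alpha_{j+1}}{\alpha_j}=\frac{63/5}{(2j+1)(2j+2)}\le\frac{3}{2(j+1)} .
$$

Thus $g(q)-g(0)<\frac32y^2+\frac9{20}y^4$ for $q>0$. When $b^2\kappa\le3$, Eq. (B1) bounds the right side by $\frac13b^2\kappa I_0(q)$.
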